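\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[linesnumbered,ruled,vlined,noend]{algorithm2e}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\tarr}{t_{\rm arr}}
\newcommand{\tdel}{t_{\rm del}}
\newcommand{\rep}{\mathrm{rep}}
\DontPrintSemicolon

\title{Dynamic $k$-center clustering with arbitrary lifetimes\\ in small memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In dynamic $k$-center with lifetimes, each point announces its deletion time when it arrives. With memory independent of the number of points, a constant approximation was known only when points expire roughly in arrival order, and the best ratio for arbitrary lifetimes was $6k+2+\eps$. We give a deterministic $(4+\eps)$-approximation for arbitrary lifetimes that stores $O(k^2D)$ words per guess of the optimal radius, where $D=\min\{k,1+\lceil\log_2T\rceil\}$ and $T$ is the longest lifetime. The constant $4$ is optimal in the distance-oracle model. We also give a deterministic $(6+\eps)$-approximation with $O(kD)$ words and $O(k)$ worst-case update time per guess, which removes the tameness hypothesis from a theorem of Moretti, Pellizzoni, Pietracaprina and Pucci. Finally, we show that a deterministic algorithm with ratio below $3$ must retain $n^{1-O(1/k)}$ of the $n$ points. This separates arbitrary lifetimes from sliding windows.
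\end{abstract}

\section{Introduction}

The $k$-center problem asks for $k$ points of a dataset that minimize the largest distance from a data point to its nearest center. It has a polynomial-time $2$-approximation, and a smaller ratio is NP-hard to achieve~\cite{Gon,HS}. When the dataset changes over time, one would like to maintain a good solution without storing all the data.

Moretti, Pellizzoni, Pietracaprina and Pucci~\cite{MPPP} studied this question in the \emph{dynamic setting with lifetimes}, where deletions occur in any order but are announced on arrival. Blank et al.~\cite{Blank} call it the expiration streaming model. The \emph{sliding window} setting is the special case in which one point arrives per step and all lifetimes are equal.

Sliding windows admit a $(6+\eps)$-approximation~\cite{CSS} and, by recent work of Giliberti, Hajiaghayi and Monemizadeh~\cite{GHM}, a $(4+\eps)$-approximation, both with memory independent of the window length. Much less was known for arbitrary lifetimes. The $(2+\eps)$-approximation of~\cite{MPPP} stores every active point. Their $(6+\eps)$-approximation has a small memory bound only for \emph{$H$-ordered} inputs with small $H$. These are the inputs in which $q$ outlives $p$ whenever $q$ arrives after $p$ with at least $H$ arrivals in between. The algorithm of~\cite{Blank} needs no such hypothesis, but its ratio grows linearly with $k$.

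\paragraph{Our contribution}
Let $T$ be the longest lifetime, let $D=\min\{k,1+\lceil\log_2T\rceil\}$, and let $G=O(\eps^{-1}\log(2\Delta))$, where $\Delta$ is the aspect ratio. For arbitrary lifetimes we obtain:
\begin{itemize}
\item a deterministic $(4+\eps)$-approximation with $O(Gk^2D)$ memory and $O(Gk^3D)$ worst-case update time (Theorems~\ref{thm:approx4} and~\ref{thm:cost4});
\item a deterministic $(6+\eps)$-approximation with $O(GkD)$ memory and $O(Gk)$ worst-case update time (Theorems~\ref{thm:approx6} and~\ref{thm:cost6});
\item a lower bound of $n^{1-O(1/k)}$ retained points for deterministic algorithms with ratio below $3$ on inputs of $n$ points (Theorem~\ref{thm:lower}).
\end{itemize}
Neither algorithm needs to know $T$. Since $D\le k$, the bounds of both hold however large the active set and the lifetimes are. Table~\ref{tab} compares them with earlier work.

\begin{table}[h]
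\centering
\begin{tabular}{llll}
\toprule
Inputs & Ratio & Memory per guess & Reference\\
\midrule
sliding window & $6+\eps$ & $O(k)$ & \cite{CSS}\\
sliding window & $4+\eps$ & $O(k^2)$ & \cite{GHM}\\
$H$-ordered & $6+\eps$ & $O(k+H)$ & \cite{MPPP}\\
arbitrary & $2+\eps$ & linear in the active set & \cite{MPPP}\\
arbitrary & $(6k+2)(1+\eps)$ & $O(k^2)$ & \cite{Blank}\\
\midrule
arbitrary & $4+\eps$ & $O(k^2D)$ & Section~\ref{sec:4}\\
arbitrary & $6+\eps$ & $O(kD)$ & Section~\ref{sec:6}\\
\bottomrule
\end{tabular}
\caption{Deterministic algorithms in general metrics. Each runs $O(G)$ guesses of the radius.}\label{tab}
\end{table}

\paragraph{Additional related work}
Fully dynamic algorithms, which do not know deletion times, store the whole active set and aim at fast updates~\cite{CGS,Bateni,GS}. Known deletion times have long been used to speed up data structures through geometric decompositions of the future~\cite{DS,PR}. Our halving of time intervals follows that idea, but uses it to bound memory.

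\paragraph{Organization of the paper}
Section~\ref{sec:prelim} reduces the problem to a single radius. Sections~\ref{sec:4} and~\ref{sec:6} present the two algorithms, each followed by a comparison with earlier work. Section~\ref{sec:lower} proves the lower bound, and Section~\ref{sec:concl} lists what remains open. Two invariants are proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

\paragraph{$k$-center with lifetimes}
The input $X$ consists of points of a metric space with distance $d$. Each point $p$ has nonnegative integer arrival and deletion times $\tarr(p)<\tdel(p)$, both revealed at time $\tarr(p)$. Arrival times are distinct. We abbreviate $e(p)=\tdel(p)$, so that $T=\max_p(e(p)-\tarr(p))$. The \emph{active set} at time $t$ is $X_t=\{p:\tarr(p)\le t<e(p)\}$, and its optimal radius is
\[
r_k^*(X_t)=\min_{C\subseteq X_t,\ |C|\le k}\ \max_{p\in X_t}d(p,C),
\]
with $d(p,\emptyset)=\infty$. A query at time $t$ comes after all arrivals up to time $t$ and must return at most $k$ points of $X_t$. A word holds a point, a time or a pointer, and a distance evaluation takes unit time. As in~\cite{MPPP}, the smallest and largest positive distances $d_{\min}$ and $d_{\max}$ are known, and $\Delta=d_{\max}/d_{\min}$.

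\paragraph{Guesses and tests}
Fix $0<\eps\le1$. Let $\Gamma$ be the geometric progression with ratio $1+\eps/6$ that starts at $d_{\min}/7$ and ends at its first term that is at least $d_{\max}$. Put $G=|\Gamma|$. A \emph{$\lambda$-test} for $\gamma\in\Gamma$ answers a query at time $t$ in one of two ways. It either returns at most $k$ active points that cover $X_t$ within distance $\lambda\gamma$, or it \emph{rejects}. It may reject only if $r_k^*(X_t)>\gamma$.

\begin{lemma}\label{lem:guess}
Let $\lambda\le6$. Given a $\lambda$-test for every $\gamma\in\Gamma$, a $(\lambda+\eps)$-approximate solution can be found by querying $O(\log G)$ of them.
\end{lemma}
\begin{proof}
If the smallest guess returns a solution, its radius is less than $d_{\min}$ and hence zero. The largest guess never rejects. So in the remaining case binary search finds a guess $\gamma$ that rejects while $(1+\eps/6)\gamma$ does not. The radius returned is at most $\lambda(1+\eps/6)\gamma<(\lambda+\eps)r_k^*(X_t)$.
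\end{proof}

From now on $\gamma$ is fixed. Two points are \emph{close} if their distance is at most $2\gamma$, and a set is \emph{separated} if no two of its points are close. If $X_t$ contains $k+1$ separated points, two of them share an optimal center, so $r_k^*(X_t)>\gamma$. A \emph{greedy scan}~\cite{HS} starts from a separated set, empty by default, and adds each scanned point that is not close to a point already in the set.

\paragraph{The threshold}
Both tests keep a nondecreasing integer $\tau$, initially $0$. An increase of $\tau$ is \emph{valid} if the new value $\theta$ is the current time, or if $k+1$ separated points with deletion times at least $\theta$ have already arrived. If all increases are valid, a query at time $t<\tau$ may be rejected, because those $k+1$ points are active at $t$. A point that has arrived is \emph{relevant} if $e(p)>\tau$. At a query with $t\ge\tau$, every active point is relevant.

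\section{A $(4+\eps)$-approximation algorithm}\label{sec:4}

The algorithm divides future time into intervals. For each interval it prepares centers that stay active throughout the interval and cover the points expiring in it. Points may later arrive into an interval whose centers are already fixed, so we nest the intervals in a tree.

Each node $v$ has a \emph{range} $J_v=(\ell_v,r_v]$, which is an interval of integers, and a set of points $B_v$, its \emph{base}. The root has range $(0,\infty)$ and an empty base. A non-root node $w$ is \emph{future} if $\ell_w\ge\tau$, and then it also has a set of points $N_w$, its \emph{net}.

The children of a node are arranged in \emph{lists}, and each list has a \emph{span}. The root has one list, with span $(0,\infty)$. Any other node $v$ with $|J_v|\ge2$ has two lists, whose spans are the two halves of $J_v$, of sizes $\lfloor|J_v|/2\rfloor$ and $\lceil|J_v|/2\rceil$. A node with $|J_v|=1$ has no children. The ranges in a list are consecutive, increase along the list, and lie in its span. Initially the tree consists of the root.

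A point moves from $v$ to a child only if it is farther than $4\gamma$ from $B_v$, which is twice the separation distance. Any point close to it is therefore not close to $B_v$. This margin lets all nodes draw replacement centers from one common separated set, although their bases differ.

\paragraph{Update procedure}
The routine $\textsc{Raise}(\theta)$ sets $\tau\gets\max\{\tau,\theta\}$, deletes all nodes with $r_v\le\tau$, and discards the nets of nodes that are no longer future. When $p$ arrives, we call $\textsc{Raise}(\tarr(p))$. If $e(p)>\tau$, we then call $\textsc{Insert}(p)$ and $\textsc{Prune}$.

\begin{algorithm}[ht]
\caption{$\textsc{Insert}(p)$}
$v\gets$ the root\;
\While{$d(p,B_v)>4\gamma$}{
  \lIf{$|J_v|=1$}{add $p$ to $B_v$ and \Return}
  $\Lambda\gets$ the list of $v$ whose span contains $e(p)$\;
  \If{no range in $\Lambda$ contains $e(p)$}{
    $\ell\gets$ the maximum of $\tau$, the left end of the span, and all $r_w$ with $w\in\Lambda$\;
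    append to $\Lambda$ a node with range $(\ell,e(p)]$, base $B_v\cup\{p\}$ and an empty net\;
  }
  $w\gets$ the node of $\Lambda$ with $e(p)\in J_w$\;
  \ForEach{future node $w'$ of $\Lambda$ up to and including $w$}{
    \lIf{$p$ is not close to a point of $N_{w'}$}{add $p$ to $N_{w'}$}
  }
  $v\gets w$\;
}
\end{algorithm}

Procedure $\textsc{Prune}$ has four steps.
\begin{enumerate}
\item[(P1)] While some net $N_w$ has $k+1$ points, call $\textsc{Raise}(\min_{a\in N_w}e(a))$.
\item[(P2)] Run one greedy scan over the points of all nets, by nonincreasing deletion time. If it selects a $(k+1)$st point $x$, stop and call $\textsc{Raise}(e(x))$. Let $I$ consist of the first $k$ selected points, or of all of them if there are fewer.
\item[(P3)] \emph{Mark} the root, every node that is not future, and every node whose range contains $e(c)$ for some $c\in I$. In each list of each marked node $v$, replace every maximal run $w_1,\dots,w_s$ ($s\ge1$) of unmarked nodes, together with their descendants, by one leaf $w$ with
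\[
J_w=J_{w_1}\cup\dots\cup J_{w_s},\qquad N_w=N_{w_1},
\]
\[
B_w=B_v\cup\{c\in I:\ e(c)>r_w\text{ and $c$ is close to a point of }N_w\}.
\]
\item[(P4)] While some node $v$ has $|B_v|>k$, call $\textsc{Raise}(r_v)$.
\end{enumerate}

\paragraph{Query procedure}
A query at time $t<\tau$ is rejected. Otherwise, let $v$ be the deepest node whose range contains $t+1$. Starting from $B_v$, run a greedy scan over all net points that are active at $t$. Reject if the set reaches $k+1$ points, and return it otherwise.

\subsection{Approximation}

\begin{lemma}\label{lem:inv4}
All increases of $\tau$ are valid, and the following hold after every update.
\begin{enumerate}
\item[(a)] For each non-root node $w$, the base $B_w$ is separated and strictly contains the base of its parent. Every $c\in B_w$ has $e(c)\ge r_w$.
\item[(b)] For each future node $w$ with parent $v$, the net $N_w$ is nonempty and separated. Every $a\in N_w$ has $e(a)>\ell_w$ and $d(a,B_v)>4\gamma$.
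\item[(c)] Each relevant point $p$ has a node $h$, its \emph{home}, with $e(p)\in J_h$ and $d(p,B_h)\le4\gamma$. Moreover, let $w$ be $h$ or a non-root ancestor of $h$, and let $w'$ be a future node that equals $w$ or precedes it in its list. Then $p$ is close to a point of $N_{w'}$.
\end{enumerate}
\end{lemma}

By (c), a point is covered twice: by a base within $4\gamma$, and by nets within $2\gamma$. New bases are always computed from nets, so the error does not grow when nodes are merged repeatedly.

\begin{theorem}\label{thm:approx4}
For arbitrary lifetimes, the algorithm returns a $(4+\eps)$-approximate solution for $X_t$ at every time $t$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:guess}, it suffices to show that the query procedure is a $4$-test. Rejection is correct when $t<\tau$, so let $t\ge\tau$. By (a), $B_v$ is separated and all its points are active. The set $C$ built by the scan therefore has both properties, and rejection is again correct.

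Suppose that $C$ is returned, and let $p\in X_t$ have home $h$. The nodes whose ranges contain $t+1$ form a path from the root to $v$. If $h$ is on this path, then $B_h\subseteq B_v\subseteq C$, so $d(p,C)\le4\gamma$. Otherwise $J_h$ contains $e(p)\ge t+1$ but not $t+1$, so $\ell_h\ge t+1>\tau$. Then $h$ is future, and by (c) $p$ is close to some $a\in N_h$. By (b), $a$ is active, so it was scanned and is close to a point of $C$. Again $d(p,C)\le4\gamma$.
\end{proof}

\subsection{Running time and memory complexity}

\begin{lemma}\label{lem:size4}
After every update, the tree has depth at most $D$ and $O(kD)$ nodes.
\end{lemma}
\begin{proof}
Bases grow strictly along each path and have at most $k$ points after (P4). So the depth is at most $k$.

When a child $w$ of the root is created, by insertion or by merging, $\ell_w$ is at least $\tau$ and hence at least the current time. Also, $r_w$ is the deletion time of a point that has arrived. Thus $|J_w|\le T$. By halving, a node at depth $j$ has a range of size at most $\lceil T/2^{j-1}\rceil$. So the depth is at most $1+\lceil\log_2T\rceil$.

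An insertion adds at most one node, so the depth in (P3) is at most $D+1$. A non-root node that is not future has $\tau$ in its range. Hence every marked non-root node contains one of at most $k+1$ specified integers. Ranges at the same depth are disjoint, so $O(kD)$ nodes are marked. The parent of a marked node is marked. After (P3), each unmarked node is a leaf with a marked parent, and no two unmarked nodes are adjacent in a list. Since a node has at most two lists, there are $O(kD)$ nodes in total. Calls to \textsc{Raise} only delete nodes.
\end{proof}

\begin{theorem}\label{thm:cost4}
The algorithm uses $O(Gk^2D)$ words. In the worst case, an update takes $O(Gk^3D)$ time and a query takes $O(k^3D\log G)$ time. If deletion times increase strictly in arrival order, $D$ can be replaced by $1$ in these bounds.
\end{theorem}
\begin{proof}
Between updates, every base and every net has at most $k$ points, and during an update it has $O(k)$. Lemma~\ref{lem:size4} gives $O(k^2D)$ words per guess. \textsc{Insert} spends $O(k)$ time per node. The scans in (P2) and in a query spend $O(k)$ time on each of $O(k^2D)$ points, which also pays for sorting. Step (P3) takes $O(k^2)$ time per run. Each call to \textsc{Raise} in (P1) or (P4) removes a net or a node, so these steps take $O((kD)^2)=O(k^3D)$ time. If deletion times increase strictly, every insertion appends a child to the root and stops there, so the depth is at most $1$.
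\end{proof}

\subsection{Comparison with related work}

Giliberti et al.~\cite{GHM} obtain ratio $4+\eps$ for sliding windows by keeping $O(k)$ forward greedy scans and pruning them with a reverse scan. The list of the root follows their scheme, and (P2) is their reverse scan. Their analysis relies on each new point outliving all earlier ones. The new ingredients here are the tree, which receives the points that break this order, and the $4\gamma$ margin, which lets a single reverse scan prune the entire tree. On sliding windows, Theorem~\ref{thm:cost4} gives their memory bound.

In the \emph{distance-oracle model}~\cite{CSS,GHM}, an algorithm can evaluate distances only between points it currently holds, and can output only such points. It may keep any other information for free. Our algorithms work in this model. By~\cite[Theorem~1.2]{GHM}, for $N\ge k\ge2$, any algorithm in this model that returns a $4$-approximation with probability $2/3$ on windows of length $N$ retains $\Omega(\sqrt{kN})$ points. So $4+\eps$ cannot be replaced by $4$ in Theorem~\ref{thm:approx4} while the memory stays independent of the size of the active set.

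\section{An algorithm with memory nearly linear in $k$}\label{sec:6}

With ratio $6+\eps$, we can save a factor $k$ in memory and make updates much faster. The structure is a stack of \emph{levels} $1,2,\dots$, initially empty. Level $j$ consists of:
\begin{itemize}
\item an integer $\theta_j$, its \emph{cut};
\item a separated set $A_j$ of \emph{attractors}, where each $a\in A_j$ has a \emph{representative} $\rep(a)$ close to it;
\item a set $R_j$ of \emph{orphans}, which are representatives kept from the last restart of the level;
\item if $j$ is odd, a \emph{pivot} $z_j$, also stored in $R_j$, with $e(z_j)=\theta_j$.
\end{itemize}
A point is handled by the first level whose cut it outlives, unless an earlier pivot already covers it. Each odd level contributes one point to a separated set, and each even level halves the remaining time interval. This bounds the number of levels in two ways.

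\paragraph{Update procedure}
When $p$ arrives we run Algorithm~\ref{alg:6}. It uses the routine $\textsc{Attract}(p,j)$, which works as follows. If $p$ is close to some attractor of $A_j$, choose one such attractor $a$, and set $\rep(a)\gets p$ if $e(p)>e(\rep(a))$. Otherwise add $p$ to $A_j$ with $\rep(p)=p$. If now $|A_j|=k+1$, \emph{restart} level $j$:
\begin{enumerate}
\item set $\tau\gets\max\{\tau,\min_{a\in A_j}e(a)\}$ and delete all levels after $j$;
\item set $R_j\gets\{\rep(a):a\in A_j\}$, and then $A_j\gets\emptyset$;
\item set $\theta_j\gets\max_{q\in R_j}e(q)$ and, if $j$ is odd, let $z_j$ be a point attaining the maximum.
\end{enumerate}

\begin{algorithm}[ht]
\caption{$\textsc{Update}_{6+\eps}(p)$}\label{alg:6}
$\tau\gets\max\{\tau,\tarr(p)\}$\;
\lIf{$e(p)\le\tau$}{\Return}
\For{$j=1,\dots,2k$}{
  \If{level $j$ does not exist}{
    create it with $A_j=R_j=\emptyset$\;
    \lIf{$j$ is odd}{$\theta_j\gets e(p)$, \ $z_j\gets p$, \ $R_j\gets\{p\}$}
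    \lElse{$\theta_j\gets\lfloor(\tau+\theta_{j-1})/2\rfloor$}
  }
  \lIf{$e(p)>\theta_j$}{$\textsc{Attract}(p,j)$ and \Return}
  \lIf{$j$ is odd and $p$ is close to $z_j$}{\Return}
}
$\tau\gets e(p)$\;
\end{algorithm}

\paragraph{Query procedure}
A query at time $t<\tau$ is rejected. Otherwise, run a greedy scan over the representatives and orphans of all levels that are active at $t$. Reject if it selects $k+1$ points, and return the selected points otherwise.

\subsection{Approximation}

\begin{lemma}\label{lem:inv6}
All increases of $\tau$ are valid, and $\theta_1\ge\theta_2\ge\cdots$. After every update, each relevant point $p$ has a representative or orphan $q$ with $d(p,q)\le4\gamma$ and $e(q)\ge e(p)$.
\end{lemma}

\begin{theorem}\label{thm:approx6}
For arbitrary lifetimes, the algorithm returns a $(6+\eps)$-approximate solution for $X_t$ at every time $t$.
\end{theorem}
\begin{proof}
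Both kinds of rejection are backed by $k+1$ separated active points. Suppose that $C$ is returned and $p\in X_t$. The point $q$ given by Lemma~\ref{lem:inv6} is active, so it is close to a point of $C$. Hence $d(p,C)\le6\gamma$, and Lemma~\ref{lem:guess} applies.
\end{proof}

\subsection{Running time and memory complexity}

\begin{lemma}\label{lem:levels}
There are at most $\min\{2k,\,2\log_2T+3\}$ levels at any time.
\end{lemma}
\begin{proof}
The bound $2k$ is enforced by the algorithm. For an existing even level $j$, let $\tau_j$ be the value of $\tau$ when it was created, and let $g_j=\theta_{j-1}-\tau_j$. The cut $\theta_{j-1}$ is constant while level $j$ exists. The point that created the level had $\tau_j<e(p)\le\theta_{j-1}$, so $g_j\ge1$.

We claim that $\theta_j-\tau\le g_j/2$ while level $j$ exists. Before its first restart, $\theta_j=\tau_j+\lfloor g_j/2\rfloor$, and the claim is clear. Its attractors outlive its cut, so from the first restart on we have $\tau\ge\tau_j+\lfloor g_j/2\rfloor+1$. Since $\theta_j\le\theta_{j-1}=\tau_j+g_j$, the claim follows.

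Applying the claim when level $j+2$ is created, and using $\theta_{j+1}\le\theta_j$, gives $g_{j+2}\le g_j/2$. Finally $g_2\le T$, because $\theta_1$ is the deletion time of a point that has arrived and $\tau$ is at least the current time. So there are at most $1+\log_2T$ even levels.
\end{proof}

\begin{theorem}\label{thm:cost6}
The algorithm uses $O(GkD)$ words. In the worst case, an update takes $O(Gk)$ time and a query takes $O(k^2D\log G)$ time. On $H$-ordered inputs, the memory is also $O(G(k+H))$.
\end{theorem}
\begin{proof}
For each guess there are $O(D)$ levels of $O(k)$ words each. An update spends constant time on each level it passes, and $O(k)$ time in \textsc{Attract}. A deleted level is released in constant time by splicing its linked lists into a free list. A query spends $O(k)$ time per stored point of each guess it examines.

Every point that has reached one of the present levels $2,3,\dots$ arrived after $z_1$ and does not outlive it. An $H$-ordered input has at most $H$ such points. Each creates at most two levels and is stored $O(1)$ times, so these levels occupy $O(H)$ words.
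\end{proof}

\subsection{Comparison with related work}

Attractors and representatives are due to Cohen-Addad et al.~\cite{CSS}, and are also used in~\cite{MPPP}. The difficulty with arbitrary lifetimes is that orphans can accumulate, and~\cite{MPPP} bounds their number by $O(k+H)$ through the ordering hypothesis. The cuts remove the need for it: when a level restarts, all its old orphans have ceased to be relevant. Theorem~\ref{thm:cost6} keeps the ratio and the $O(k+H)$ memory bound of~\cite{MPPP}, adds the unconditional bound $O(kD)$, and reduces the update time per guess from $O(k+H)$ to $O(k)$.

Discarding a point in favor of a nearby, longer-lived one is the dominance idea of Blank et al.~\cite{Blank}. Since $D\le k$, our memory is within their $O(Gk^2)$ bound, while the ratio drops from $(6k+2)(1+\eps)$ to $6+\eps$. Their structure also answers queries for all smaller numbers of centers, which ours does not.

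\section{A lower bound for ratios below $3$}\label{sec:lower}

Sliding windows of length $N$ admit a deterministic $(2+\eps)$-approximation with $O(k\sqrt{GN})$ words~\cite[Theorem~1.3]{GHM}. We show that arbitrary lifetimes do not. As in~\cite{CSS,GHM}, we turn a forgotten point into an outlier. The new feature is a stack of layers whose arrival orders follow different digits of the deletion time.

\begin{theorem}\label{thm:lower}
Let $L\ge1$, $b\ge2$ and $k\ge4L-1$ be integers. A deterministic algorithm in the distance-oracle model with approximation ratio less than $3$ retains at least $b^{L-1}/L$ points on some input with at most $2Lb^L+2k$ points and aspect ratio $3$.
\end{theorem}
\begin{proof}
Suppose that the algorithm always retains fewer than $b^{L-1}/L$ points. Order the strings in $\{1,\dots,b\}^L$ lexicographically, and write $s_{\le i}$ for the prefix of $s$ of length $i$. The input contains two copies of the construction below. Distinct points are at distance $3$ unless stated otherwise.

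\emph{First phase.} For $1\le i\le L$, \emph{layer} $i$ has a point $x_{i,s}$ for each string $s$. Points in the same layer of the same copy are at distance $2$. Within a copy, we also put
\[
d(x_{i,s},x_{i+1,s'})=2\qquad\text{if } s_{\le i}<s'_{\le i}.
\]
The layers arrive in order, each in $b$ rounds. Round $j$ of layer $i$ consists of the points $x_{i,s}$ with $s_i=j$, from both copies. The deletion time of $x_{i,s}$ is $2Lb^L+2k$ plus the rank of $s$, so all arrivals precede all deletions.

There are $Lb$ rounds, so fewer than $b^L$ points are retained at the end of at least one round. Hence there is a string $\sigma$ such that no $x_{i,\sigma}$, in either copy, is retained at the end of its round. We will query at the time when $x_{i,s}$ is active exactly for $s\ge\sigma$. In each copy, the active points of layer $i$ then split into
\begin{align*}
V_i&=\{x_{i,s}:s\ge\sigma,\ s_{\le i}=\sigma_{\le i}\},\\
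S_i&=\{x_{i,s}:s_{\le i-1}=\sigma_{\le i-1},\ s_i>\sigma_i\},\\
W_i&=\{x_{i,s}:s_{\le i-1}>\sigma_{\le i-1}\}.
\end{align*}
Note that $W_1=\emptyset$ and $V_L=\{x_{L,\sigma}\}$.

\emph{Second phase.} All remaining points are active at the query. Each copy receives points $y_1,\dots,y_L$, and we partition its active points into $2L-1$ \emph{clusters}:
\[
V_i\cup W_{i+1}\quad(i<L),\qquad S_i\cup\{y_i\}\quad(i<L),\qquad S_L\cup V_L\cup\{y_L\}.
\]
Put $y_i$ at distance $2$ from the other points of its cluster. Now all pairs within a cluster are at distance $2$. For each cluster add a new \emph{hub}, at distance $1$ from the points of that cluster. Finally, add $k-4L+1$ isolated points. The second phase has $k+2L-1\le2k$ points.

All distances lie in $\{1,2,3\}$, and the two ends of any path with two edges of length $1$ lie in one cluster. So the triangle inequality holds. The hubs and the isolated points form a solution of radius $1$ with only $k-1$ centers.

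\emph{The answer fails.} Let $C$ be the answer to the query. For each copy and each $i$, consider the set $V_i\cup W_i$, and the set $Y_i$ consisting of $S_i$, $y_i$ and the hub of $y_i$. Together with the isolated points, taken as singletons, these are $k+1$ disjoint sets. So $C$ misses one of them.

If $C$ misses an isolated point, its radius is $3$. If it misses $Y_i$, then $d(y_i,C)=3$: the only point outside $Y_i$ that can be nearer to $y_i$ is $x_{L,\sigma}$, which was not retained.

Otherwise $C$ misses some $V_i\cup W_i$. Let $f=x_{i,\sigma}$ in that copy. Change to $3$ the distance from $f$ to every point that arrives after the round of $f$, and remove $f$ from its cluster. The result is still a metric. The algorithm evaluates none of the changed distances, so it still returns $C$. The hubs, the isolated points and $f$ form a solution of radius $1$ with $k$ centers. A point now at distance less than $3$ from $f$ either lies in layer $i-1$ and has expired, or lies in layer $i$ and arrived no later than the round of $f$. The set $S_i$ arrives in later rounds. So all active points at distance less than $3$ from $f$ lie in $V_i\cup W_i$, and $d(f,C)=3$.

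In every case the ratio is at least $3$, a contradiction.
\end{proof}

For fixed $k\ge3$, taking $L=\lfloor(k+1)/4\rfloor$ gives a lower bound of $\Omega(n^{1-1/L})$ on inputs of at most $n$ points. For $k=11$ this is already $\Omega(n^{2/3})$, against $O(\sqrt n)$ for sliding windows with constant $\eps$ and $\Delta$. For $4\log_2n\le k\le n/4$, take $b=2$ and the largest $L$ with $2L\cdot2^L\le n/2$. This gives $\Omega(n/\log^2n)$. In that range, and for constant $\eps<1$ and $\Delta$, the linear memory of the $(2+\eps)$-approximation of~\cite{MPPP} is thus optimal among deterministic distance-oracle algorithms up to a factor $O(\log^2n)$.

\section{Conclusions}\label{sec:concl}

With memory independent of the size of the active set, arbitrary lifetimes allow the same optimal ratio $4+\eps$ as sliding windows. For ratios below $3$ they require more memory. Three questions remain open. We do not know whether the factor $D$ is needed in either algorithm. We have not obtained ratio $4+\eps$ with memory nearly linear in $k$, which to our knowledge is open even for sliding windows. Finally, Theorem~\ref{thm:lower} does not cover randomized algorithms or ratios between $3$ and $4$.

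\begin{thebibliography}{99}
\bibitem{Bateni} M.~Bateni, H.~Esfandiari, H.~Fichtenberger, M.~Henzinger, R.~Jayaram, V.~Mirrokni, A.~Wiese. Optimal fully dynamic $k$-center clustering for adaptive and oblivious adversaries. SODA, 2023.
\bibitem{Blank} L.~Blank, S.~Cabello, M.~Hajiaghayi, R.~Krauthgamer, S.~Mahabadi, A.~Nusser, J.~M.~Phillips, J.~Sauer. The expiration streaming model: diameter, $k$-center, counting, sampling, and friends. arXiv:2509.07587.
\bibitem{CGS} T-H.~H.~Chan, A.~Guerquin, M.~Sozio. Fully dynamic $k$-center clustering. WWW, 2018.
\bibitem{CSS} V.~Cohen-Addad, C.~Schwiegelshohn, C.~Sohler. Diameter and $k$-center in sliding windows. ICALP, 2016.
\bibitem{DS} D.~Dobkin, S.~Suri. Maintenance of geometric extrema. \emph{J. ACM} 38, 1991.
\bibitem{GHM} J.~Giliberti, M.~Hajiaghayi, M.~Monemizadeh. Optimal bounds for sliding-window $k$-center. arXiv:2612.12019, 2026.
\bibitem{Gon} T.~F.~Gonzalez. Clustering to minimize the maximum intercluster distance. \emph{Theoret. Comput. Sci.} 38, 1985.
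\bibitem{GS} M.~Grilnberger, A.~Skarlatos. Adaptive fully dynamic $k$-center clustering with (near-)optimal worst-case guarantees. arXiv:2604.01726, 2026.
\bibitem{HS} D.~S.~Hochbaum, D.~B.~Shmoys. A unified approach to approximation algorithms for bottleneck problems. \emph{J. ACM} 33, 1986.
\bibitem{MPPP} S.~Moretti, P.~Pellizzoni, A.~Pietracaprina, G.~Pucci. Dynamic $k$-center clustering with lifetimes. arXiv:2603.23348, 2026.
\bibitem{PR} B.~Peng, A.~Rubinstein. Fully-dynamic-to-incremental reductions with known deletion order (e.g.\ sliding window). arXiv:2211.05178, 2022.
\end{thebibliography}

\appendix
\section{Omitted proofs}

\subsection{Proofs for Section~\ref{sec:4}}

\begin{proof}[Proof of Lemma~\ref{lem:inv4}]
We show that each call to \textsc{Raise}, each insertion, and each replacement in (P3) preserves (a)--(c). An arriving point is included in (c) once it has been inserted. We also maintain:
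\begin{enumerate}
\item[(d)] The ranges in a nonempty list are consecutive, and the left end of the first is at most the maximum of $\tau$ and the left end of the span.
\end{enumerate}
All four properties hold initially. Observe that the base of an existing node changes only if its range has size $1$. So the base of a node with children is fixed.

\emph{Raising the threshold.} The call at the start of an update is valid by definition. The call in (P1) is valid by (b). It makes $\tau>\ell_w$, so it discards the offending net. The call in (P2) is valid by the order of the scan. The call in (P4) is valid by (a), and it deletes the offending node.

A deleted node has $r_v\le\tau$, so it is neither the home of a relevant point nor an ancestor of such a home. Nets are discarded only at nodes about whose nets nothing more is claimed. A list loses only an initial segment, which ends at or before $\tau$. Thus (a)--(d) persist.

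\emph{Inserting $p$.} Throughout the loop, $e(p)\in J_v$ and $e(p)>\tau$. In the body of the loop, $d(p,B_v)>4\gamma$, so $B_v\cup\{p\}$ is separated. Its points have deletion times at least $e(p)$. This gives (a) for a new node. It also gives (a) when $p$ is added to the base of a node with $|J_v|=1$, since then $e(p)=r_v$.

If no range of $\Lambda$ contains $e(p)$, then by (d) $e(p)$ lies beyond all of them. All existing nodes have right end greater than $\tau$. So the appended range is nonempty, satisfies (d), and belongs to a future node, whose net then receives $p$. Whenever $p$ is added to a net $N_{w'}$, it is not close to a point of that net, and we have $e(p)>\ell_w\ge\ell_{w'}$ and $d(p,B_v)>4\gamma$. This gives (b).

The last node visited is a home for $p$, and the inner loop ensures the second part of (c). For older points (c) persists, because bases and nets only grow and a new node precedes no existing node in its list.

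\emph{Replacing a run.} Let $w$ replace $w_1,\dots,w_s$ under the parent $v$. These nodes are unmarked and hence future. Properties (b) and (d) are inherited, since $\ell_w=\ell_{w_1}$ and $N_w=N_{w_1}$.

Take $a\in N_w$. We have $e(a)>\ell_w\ge\tau$. So even if the scan in (P2) stopped at a point $x$, we have $e(a)>e(x)$, and $a$ was scanned before $x$. Therefore $a$ is close to some $c\in I$, possibly $a$ itself, with $e(c)\ge e(a)>\ell_w$. No node of the run is marked, so $e(c)\notin J_w$. It follows that $e(c)>r_w$ and $c\in B_w$. Thus
\begin{equation}\label{eq:dom}
\text{every point of $N_w$ is close to a point of $B_w\cap I$.}
\end{equation}
Conversely, each $c\in I$ selected for $B_w$ is close to some $a\in N_w$, so (b) gives
\[
d(c,B_v)\ge d(a,B_v)-d(a,c)>4\gamma-2\gamma=2\gamma.
\]
As $B_v$ and $I$ are separated, so is $B_w$. Since $N_w$ is nonempty, at least one such $c$ is selected, and $B_w$ strictly contains $B_v$. All points of $B_w$ have deletion time at least $r_w$. This proves (a).

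Finally, let $p$ be a relevant point whose home was one of the $w_i$ or a descendant of one. By (c), $p$ is close to a point of $N_{w_1}=N_w$, so \eqref{eq:dom} gives $d(p,B_w)\le4\gamma$. Also $e(p)\in J_w$, so we make $w$ its home. The second part of (c) persists for all points, because $w$ takes over the position and the net of $w_1$, and no other surviving net changes.
\end{proof}

\subsection{Proofs for Section~\ref{sec:6}}

\begin{proof}[Proof of Lemma~\ref{lem:inv6}]
The cut and pivot of a level change only when it restarts, and a restart deletes all later levels. Hence:
\begin{quote}
$(*)$ Every point that has reached the present level $j$ has deletion time at most $\theta_i$ for all $i<j$, and is not close to $z_i$ for any odd $i<j$.
\end{quote}
A cut $\theta_j$ is either the deletion time of such a point, or a rounded average of $\theta_{j-1}$ and a smaller value. So the cuts are nonincreasing in $j$. Each pivot has reached its own level, so by $(*)$ the pivots are separated.

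If $p$ passes all $2k$ levels, then $p,z_1,z_3,\dots,z_{2k-1}$ are $k+1$ separated points with deletion times at least $e(p)$. The last line of Algorithm~\ref{alg:6} is therefore valid, and afterwards $p$ is not relevant. The increase in a restart is valid because $A_j$ is separated.

We show by induction that each relevant point $p$ has reached a present level $j$ at which one of the following holds:
\begin{enumerate}
\item[(i)] $p$ is close to some $a\in A_j$ with $e(\rep(a))\ge e(p)$;
\item[(ii)] $e(p)\le\theta_j$, and some $q\in R_j$ has $d(p,q)\le4\gamma$ and $e(q)\ge e(p)$.
\end{enumerate}
Either case implies the lemma, since $\rep(a)$ is close to $a$.

A new point that is attracted satisfies (i), before any restart it triggers. A new point that stops at a pivot satisfies (ii) with $q=z_j$. Replacing a representative by a longer-lived one preserves (i).

It remains to consider a restart of level $j$. All its attractors have deletion time greater than the old cut, so the new $\tau$ exceeds that cut. The points of type (ii) at level $j$ are then no longer relevant. By $(*)$, neither are the points assigned to later levels. A point of type (i) at level $j$ becomes a point of type (ii) with $q=\rep(a)$, because the new cut is at least $e(q)$. Earlier levels are unchanged.
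\end{proof}

\end{document}
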